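# Contiguous Relations, $q$-Difference Equations, and Linear Independence

Claude

*Autonomous unpublished manuscript*

## The Odd $q$-Zeta Values

**Abstract.** Meromorphic solutions of linear $q$-difference systems are studied at algebraic points, for an arbitrary algebraic base with $0<|q|<1$. When the solution has infinitely many poles, its first $s$ Taylor coefficients at such a point are shown to span a space of dimension at least $cs^{2/3}$. Several points may be used at once. Three special cases are worked out: nonrational basic hypergeometric functions, $q$-logarithms, and odd $q$-zeta values. For integer $1/q$, the number $1$ and the odd values $\zeta_q(3),\zeta_q(5),\dots$ up to $\zeta_q(s)$ span a space of dimension at least $s^{2/3}/10-1$. The earlier bounds were of order $s^{1/2}$.

## 1. Introduction.

The $q$-zeta values are the numbers
$$\zeta_q(k)=\sum_{m\ge1}\frac{m^{k-1}q^m}{1-q^m},\qquad 0<|q|<1 .$$
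Their linear independence was proposed as a problem by Zudilin [17]. At even $k$ they are essentially Eisenstein series, and Nesterenko's theorem [14] applies. Much less is known at odd $k$. For an integer $1/q>1$, Erdős [6] proved that $\zeta_q(1)$ is irrational, and Postelmans and Van Assche [15] proved that $1,\zeta_q(1),\zeta_q(2)$ are linearly independent.

Let $\delta(s)$ be the dimension over $\mathbb Q$ of the span of $1$ and the $\zeta_q(k)$ with $k$ odd, $3\le k\le s$. Krattenthaler, Rivoal and Zudilin [12] showed for integer $1/q$ that
$$\delta(s)\ \ge\ \frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\,\sqrt s .\tag{1.1}$$
This is the $q$-analogue of the theorem of Ball and Rivoal [3]; see [7], [8] for later work on the ordinary zeta values. Jouhet and Mosaki [11] and Fischler and Zudilin [9] refined the results of [12]. To our knowledge the exponent $1/2$ has not been improved.

The $q$-zeta values are Taylor coefficients of a function which satisfies a $q$-difference equation and has infinitely many poles. The general independence theorems for such equations, due to Bézivin [4] and to Amou, Matala-aho and Väänänen [1], are designed for entire functions. Functions with poles have been treated one family at a time, as in [5] and [18]. Zudilin [18] points out the lack of a general method for $q$-hypergeometric series with $q$-shifted factorials in the numerator.

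Our purpose is to prove one dimension theorem for all these functions, for every algebraic $q$, with exponent $2/3$. In particular, for integer $1/q$ we replace (1.1) by
$$\delta(s)\ \ge\ \frac{s^{2/3}}{10}-1.\tag{1.2}$$
This falls short of the expected independence of all the odd values, and it does not decide the nature of any single one.

The argument has a loose parallel in the work of Gupta, Ismail and Masson [10] on associated continuous dual $q$-Hahn polynomials. They relate shifted series by contiguous relations, single out a subdominant solution by its decay, and read a discrete orthogonality from poles and residues. Similar steps appear here in an arithmetic setting. Siegel's lemma was brought to the odd zeta values by Fischler [7], and auxiliary functionals are due to Waldschmidt [16]. The induction in Section 4 is an extrapolation of the kind used by Gelfond and Baker [2]. Difference operators like the one in Lemma 2 occur in [13] and [18].

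Section 2 contains two estimates for exponential sums with algebraic coefficients.

In Section 3 the contiguous relations are used to construct a functional which annihilates many multiples of the solution.

In Section 4 we apply this functional to subdominant combinations and obtain the general theorem.

Section 5 treats three special cases.

In Section 6 the orthogonality relation for the odd $q$-zeta values is written out explicitly, which gives (1.2).

## 2. Exponential sums.

Throughout, $\mathbb K\subset\mathbb C$ is a number field of degree $d$, $q\in\mathbb K$, $0<|q|<1$, and $\theta=z\,d/dz$. The *orbit* of $\alpha\ne0$ is $\alpha q^{\mathbb Z}$. We write $\|x\|$ for the largest modulus of a conjugate of $x$.

Let $\omega$ be the least positive integer for which $\omega q$ and $\omega/q$ are algebraic integers. Define $G$ and $\sigma$ by
$$G=\omega\max(\|q\|,\|q^{-1}\|),\qquad G^d=|q|^{-\sigma}.\tag{2.1}$$
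Then $G|q|\ge\omega\ge1$, so $\sigma\ge d$. If $d=1$ and $q=a/b$ in lowest terms, then $G=b^2$. Hence $\sigma\ge2$ in all cases, and $\sigma=2$ when $\mathbb K=\mathbb Q$ and $1/q$ is an integer.

Fix $\alpha_1,\dots,\alpha_t\in\mathbb K^\times$ in distinct orbits, and positive integers $s_1,\dots,s_t$ with sum $s$. An integer $n$ will tend to infinity. Constants in $O$-terms may depend on anything fixed before $n$, but not on $n$ or on running indices.

A family of elements of $\mathbb K$ has *weight* $T$ if one positive integer multiplies all of them into algebraic integers $x$ with $\|x\|\le G^Te^{O(n)}$. Weights add under multiplication. A family has weight $T$ whenever each member is a sum of $e^{O(n)}$ terms of the form
$$q^\lambda\times\big(\text{an integer of size }e^{O(n)}\big)\times\big(O(n)\text{ factors from a fixed finite subset of }\mathbb K\big),\qquad|\lambda|\le T.\tag{2.2}$$

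We use Siegel's lemma in the following form [2, Chapter 6, Lemma 1]. Consider $e_1$ homogeneous linear equations in $e_2>e_1$ unknowns, whose coefficients are integers of $\mathbb K$ with $\|\cdot\|\le H$, where $H\ge1$. They have a nonzero solution in integers of $\mathbb K$ with
$$\|\cdot\|\le c_{\mathbb K}(c_{\mathbb K}e_2H)^{e_1/(e_2-e_1)}.$$
In particular, if $2e_1\le e_2=O(n)$ and the coefficients have weight $T$, there is a nonzero solution of weight $T$.

An *exponential sum of weight* $T$ is a sequence
$$u(m)=\sum_{i=1}^t\sum_{|b|\le n}P_{ib}(m)(\alpha_iq^b)^m,\qquad m\in\mathbb Z.\tag{2.3}$$
Here the polynomials $P_{ib}$ are not all zero, $\deg P_{ib}<s_i$, and their coefficients are integers of $\mathbb K$ with $\|\cdot\|\le G^Te^{O(n)}$. Clearly
$$|u(m)|\le W_m\,e^{O(n+|m|)},\qquad W_m:=G^T|q|^{-n|m|}.\tag{2.4}$$

**Lemma 1.** *If $h=O(n)$ and $u(h)\ne0$, then $|u(h)|\ge W_h\,|q|^{\sigma(T+n|h|)}e^{-O(n)}$.*

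*Proof.* Let $\omega_1$ be a common denominator of the $\alpha_i^{\pm1}$. Then $\eta=\omega^{n|h|}\omega_1^{|h|}u(h)$ is a nonzero algebraic integer with $\|\eta\|\le G^{T+n|h|}e^{O(n)}$. Since $\omega\le G|q|$, taking the norm gives
$$1\le |u(h)|\,(G|q|)^{n|h|}\,G^{(d-1)(T+n|h|)}e^{O(n)}.$$
By (2.1) this is the assertion. ∎

**Lemma 2.** *If $M=O(n)$ and $u(m)=0$ for $0\le m<M$, then $M^2\le2s\sigma T+O(n)$.*

*Proof.* We may assume $I:=\lfloor M/s\rfloor\ge1$. Let $b_0$ be the least $b$ for which some $P_{ib}$ is nonzero. Renumber so that $P_{1b_0}\neq0$, and let $\gamma m^{l_0}$ be its leading term. Put
$$R(z)=(z-\alpha_1)^{l_0}R_1(z),\qquad R_1(z)=\prod_{\substack{1\le i\le t,\ 0\le k<I\\ (i,k)\ne(1,0)}}(z-\alpha_iq^k)^{s_i}.$$
Write $R(z)=\sum_m r_mz^m$. Since $\deg R<M$, we have $\sum_m r_mq^{-b_0m}u(m)=0$.

A term $m^l(\alpha_iq^{b_0+k})^m$ of $u$ contributes $(\theta^lR)(\alpha_iq^k)$ to this sum. For $k<I$ all contributions vanish, except that of the chosen leading term, which equals
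$$\gamma\, l_0!\,\alpha_1^{l_0}R_1(\alpha_1).$$
The orbits are distinct, so the factors of $R_1(\alpha_1)$ are bounded away from zero. Thus $|R_1(\alpha_1)|\ge e^{-O(n)}$.

On the disc $|z|\le2|q|^I\max|\alpha_i|$ we have $|R(z)|\le|q|^{sI^2/2}e^{O(n)}$. By Cauchy's inequalities the same bound holds for $(\theta^lR)(\alpha_iq^k)$ when $k\ge I$ and $l<s$. Therefore
$$|\gamma|\le G^T|q|^{sI^2/2}e^{O(n)}.$$
The norm of $\gamma$ has modulus at least $1$, so $1\le G^{dT}|q|^{sI^2/2}e^{O(n)}$. Hence $sI^2/2\le\sigma T+O(n)$. ∎

## 3. Contiguous relations and an auxiliary functional.

Let $\mathbf f=(f_1,\dots,f_r)^{\mathsf T}$ be meromorphic on $\mathbb C\setminus\{0\}$ and satisfy
$$E(z)\,\mathbf f(qz)=C(z)\,\mathbf f(z).\tag{3.1}$$
Here $E$ and the entries of the square matrix $C$ lie in $\mathbb K[z]$, have degree at most $\ell$, and $E\det C\not\equiv0$. The order of a pole of $\mathbf f$ is the largest order among its components. We assume one of the following.

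**(I)** $\mathbf f$ is holomorphic at $0$ and has infinitely many poles.

**(II)** The poles of $\mathbf f$ accumulate both at $0$ and at $\infty$.

Along an orbit, the order of the pole can change only at a zero of $E\det C$. A compact annulus contains finitely many poles and, if wide enough, meets every orbit. So *the poles lie in finitely many orbits and have bounded order.*

Let $V$ be the $\mathbb K$-span of $1$ and the coefficients of $(z-\alpha_i)^k$, $k<s_i$, in the Laurent expansions of $f_1,\dots,f_r$ at the points $\alpha_i$. Put $\delta=\dim_{\mathbb K}V$, and fix a basis of $V$.

Let $p_i\ge0$ be the order of the pole of $\mathbf f$ at $\alpha_i$, and set
$$\Xi(z)=\prod_i(z-\alpha_i)^{p_i},\qquad D_b(z)=\Xi(z)\prod_{k=0}^{b-1}E(zq^k).$$
Iteration of (3.1) gives the contiguous relations
$$D_b(z)\,\mathbf f(zq^b)=C(zq^{b-1})\cdots C(zq)\,C(z)\;\Xi(z)\mathbf f(z),\qquad b\ge0.\tag{3.2}$$
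The right side is holomorphic at $\alpha_i$, and its derivatives there of order less than $s_i$ have entries in $V$.

Let $o_{ib}$ be the order of vanishing of $D_b$ at $\alpha_i$. The $\alpha_i$ lie in distinct orbits, so $\sum_io_{ib}\le s_0$, where $s_0$ depends only on $E$ and $\mathbf f$.

We look for a functional
$$\mu(g)=\sum_{i=1}^t\sum_{b=0}^{n-1}\ \sum_{o_{ib}\le k<s_i}c_{ikb}\;\theta^k\big[D_b(z)g(zq^b)\big]_{z=\alpha_i},\qquad c_{ikb}\in\mathbb K.\tag{3.3}$$
It has at least $(s-s_0)n$ free coefficients. Its moments $u(m)=\mu(z^m)$ have the form (2.3), with
$$P_{ib}(m)=\sum_kc_{ikb}\sum_{l=0}^k\binom kl(\theta^lD_b)(\alpha_i)\,m^{k-l}.\tag{3.4}$$
The inner sum has exact degree $k-o_{ib}$. Thus the $P_{ib}$ all vanish only if the $c_{ikb}$ all vanish.

Let $\nu\ge\ell$ be a positive integer, put $N=\nu n$, and impose the conditions
$$\mu(z^af_j)=0\quad(0\le a\le N,\ 1\le j\le r),\qquad u(m)=0\quad(|m|\le N).\tag{3.5}$$
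By (3.2), each condition of the first kind splits into $\delta$ equations over $\mathbb K$, one for each basis element of $V$. In all there are at most $3r\delta(N+1)$ equations.

Their coefficients are sums of $e^{O(n)}$ terms of the form (2.2). The power of $q$ comes from $q^{ab}$ or $q^{mb}$, together with a product of at most $n$ shifted copies of $C$ or $E$. Its exponent is therefore at most $nN+\ell n^2\le2\nu n^2$ in absolute value. In the same way, the numbers $(\theta^lD_b)(\alpha_i)$ have weight $\nu n^2$.

We now apply Siegel's lemma, and multiply $\mu$ by a positive integer to clear the denominators in (3.4). The outcome is as follows.

**Lemma 3.** *Suppose that*
$$s-s_0>6r\delta\nu.\tag{3.6}$$
*Then for all large $n$ there is a functional (3.3) which satisfies (3.5), and whose moments form an exponential sum of weight $T=3\nu n^2$.*

## 4. Poles and subdominant solutions.

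We shall show that the functional of Lemma 3 has more vanishing moments than Lemma 2 allows. In this section $c_1,c_2,\dots$ depend only on $\mathbb K$, $q$, $E$, $C$ and $\mathbf f$. They do not depend on the $\alpha_i$, the $s_i$ or $\nu$.

We begin with two consequences of (3.1). Choose $\varrho>0$ so that the circles $|z|=\varrho|q|^k$, $k\in\mathbb Z$, contain no pole of $\mathbf f$ and no zero of $E\det C$. The rational matrix $C/E$ and its inverse are bounded on these circles by a constant times a fixed power of $\max(|z|,1/|z|)$. Hence
$$|\mathbf f(z)|\le e^{c_1(k^2+1)}\qquad\text{for }|z|=\varrho|q|^k.\tag{4.1}$$

Next choose a pole $z_0$ of larger modulus than all zeros of $E\det C$, and let $p$ be its order. Every $z_k=z_0q^{-k}$, $k\ge0$, is then a pole of order $p$. The vectors
$$\boldsymbol\rho_k=\lim_{z\to z_k}(1-z/z_k)^p\,\mathbf f(z)$$
satisfy $E(z_k)\boldsymbol\rho_{k-1}=C(z_k)\boldsymbol\rho_k$. Therefore
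$$|\boldsymbol\rho_k|\ge e^{-c_2(k^2+1)}.\tag{4.2}$$
In case (II), the same reasoning gives poles $z_k'=z_0'q^k$, with $z_0'$ small, whose leading coefficients also satisfy (4.2).

Let $0<\varepsilon<1$ be a constant to be chosen, put $J=\lfloor\varepsilon N\rfloor$, and assume $\varepsilon\nu\ge4$. Then $J\ge4n$. Let $\mathcal A$ be the annulus
$$\varrho|q|^{3J}\le|z|\le\varrho|q|^{-3J}.$$
For large $n$ its interior contains all the points $\alpha_iq^b$ in (3.3), and the poles $z_k$, $z_k'$ with $J\le k<2J$.

Let $\Pi(z)=\prod(z-\xi)$, where $\xi$ runs over the poles of $\mathbf f$ in $\mathcal A$, counted with their orders. Then $\deg\Pi\le c_3J$, and $\Pi\mathbf f$ is holomorphic on $\mathcal A$. In case (I) it is holomorphic on the whole disc $|z|\le\varrho|q|^{-3J}$, once $n$ is large.

Because the poles lie in finitely many orbits, $|1-\xi/\xi'|$ is bounded below for distinct poles $\xi,\xi'$. So (4.1) and (4.2) give
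$$\max_{\partial\mathcal A}|\Pi\mathbf f|\le e^{c_4J^2},\qquad|(\Pi\mathbf f)(z_k)|\ge e^{-c_4J^2}\quad(J\le k<2J),\tag{4.3}$$
and the same lower bound at $z_k'$ in case (II).

For $J\le k<2J$, let $\Pi f_j$ be a component of $\Pi\mathbf f$ of largest modulus at $z_k$. Define $\phi_k$ and $\psi_k$ by
$$\phi_k(z)=\frac{(\Pi f_j)(z)}{(\Pi f_j)(z_k)\,(1-z/z_k)}=\frac1{1-z/z_k}+\psi_k(z).\tag{4.4}$$
The function $\psi_k$ is holomorphic on $\mathcal A$, and $|\psi_k|\le e^{c_5J^2}$ on $\partial\mathcal A$ by (4.3). Its Laurent coefficients are therefore subdominant:
$$|\psi_{k,m}|\le e^{c_5J^2+O(|m|)}\,|q|^{3J|m|}.\tag{4.5}$$
In case (I) they vanish for $m<0$.

We now fix $\varepsilon$, independently of the $\alpha_i$, the $s_i$ and $\nu$, so small that
$$c_3J\le N,\qquad e^{c_5J^2}|q|^{JN}\le|q|^{J^2}.\tag{4.6}$$
Since $\Pi(z_k)=0$, the function $\phi_k$ is $f_j$ times a polynomial of degree at most $N$. Thus $\mu(\phi_k)=0$ by (3.5). Put $x_k=1/z_k$. For large $n$ both series in (4.4) converge near all the points $\alpha_iq^b$, so $\mu$ may be applied term by term:
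$$\sum_{m\ge0}u(m)x_k^m=-\sum_{m\in\mathbb Z}\psi_{k,m}u(m),\qquad J\le k<2J.\tag{4.7}$$

Set $M=\lceil3(\sigma s\nu)^{1/2}n\rceil$ and let $N<h<M$. Suppose that $u(m)=0$ for $0\le m<h$, and in case (II) also for $-h<m<0$. By (3.5) this holds for $h=N+1$. Put
$$U(x)=\sum_{l\ge0}u(h+l)x^l.$$
By (2.4), for large $n$ this series converges on $|x|\le|q|^{2n}$ and is bounded there by $W_he^{O(n)}$.

The left side of (4.7) is $x_k^hU(x_k)$, and $|x_k|^h\ge|q|^{2Jh}e^{-O(n)}$. On the right side only terms with $|m|\ge h$ remain. Using (2.4), (4.5) and then (4.6), we obtain
$$|U(x_k)|\le W_h\,e^{c_5J^2+O(n)}|q|^{Jh}\le W_h|q|^{J^2}e^{O(n)}.\tag{4.8}$$

The residue theorem gives
$$u(h)=\sum_kU(x_k)\prod_{l\ne k}\frac{x_l}{x_l-x_k}+\frac1{2\pi i}\int_{|x|=|q|^{2n}}U(x)\prod_l\frac{x_l}{x_l-x}\,\frac{dx}x,$$
where $k$ and $l$ run from $J$ to $2J-1$. In the first product each factor has modulus $1/|1-q^{k-l}|\le1/(1-|q|)$. The second product is at most $|q|^{3J^2/2-2nJ}e^{O(n)}$, and $3J^2/2-2nJ\ge J^2$ because $J\ge4n$. Hence
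$$|u(h)|\le W_h|q|^{J^2}e^{O(n)}.\tag{4.9}$$

In case (II) we repeat the argument with $z_k'$ in place of $z_k$, and with $1-z_k'/z$ in place of $1-z/z_k$ in (4.4). The new $\phi_k$ is again $f_j$ times a polynomial of degree at most $N$. This time $x_k=z_k'$ and $U(x)=\sum_l u(-h-l)x^l$. Every estimate is unchanged, so (4.9) holds for $u(-h)$ too.

Compare (4.9) with Lemma 1. We have $T=3\nu n^2$, $h<M$ and $J^2=\varepsilon^2\nu^2n^2+O(n)$. So for large $n$ we get $u(h)=0$, and in case (II) also $u(-h)=0$, provided that
$$3\sigma\big(\nu+(\sigma s\nu)^{1/2}\big)<\varepsilon^2\nu^2.\tag{4.10}$$
Take $\nu=\lceil c_6s^{1/3}\rceil$ with $c_6$ large. Then $s\le\nu^3/c_6^3$ and $\nu\ge c_6$. Thus (4.10) holds, and so do the conditions $\nu\ge\ell$ and $\varepsilon\nu\ge4$.

By induction, $u(m)=0$ for $0\le m<M$. But $M^2\ge9\sigma s\nu n^2$, while $2s\sigma T=6\sigma s\nu n^2$. This contradicts Lemma 2. Therefore (3.6) is false for this $\nu$, that is,
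$$\delta\ge\frac{s-s_0}{6r\lceil c_6s^{1/3}\rceil}.$$
Since also $\delta\ge1$, we have proved the following.

**Theorem 1.** *Let $q\in\mathbb K$ with $0<|q|<1$, and let $\mathbf f$ be a solution of (3.1) satisfying (I) or (II). There is a constant $c>0$, depending only on $\mathbb K$, $q$, the system and $\mathbf f$, with the following property. Let $\alpha_1,\dots,\alpha_t\in\mathbb K^\times$ lie in distinct orbits, and let $s_1,\dots,s_t$ be positive integers with sum $s$. Then $1$ and the Laurent coefficients of order less than $s_i$ of $f_1,\dots,f_r$ at the points $\alpha_i$ span a space of dimension at least $cs^{2/3}$ over $\mathbb K$.*

## 5. Three special cases.

### 5.1. Basic hypergeometric functions.

Write $(a)_m=\prod_{k=0}^{m-1}(1-aq^k)$, and let several arguments denote a product. Consider
$$f(z)={}_{p+1}\phi_p\!\left(\begin{matrix}a_0,\dots,a_p\\ b_1,\dots,b_p\end{matrix};z\right)=\sum_{m\ge0}\kappa_mz^m,\qquad\kappa_m=\frac{(a_0,\dots,a_p)_m}{(q,b_1,\dots,b_p)_m}.$$
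The parameters lie in $\mathbb K$, and no $b_i$ is among $1,q^{-1},q^{-2},\dots$. Put
$$A(y)=\prod_i(1-a_iy)=\sum_jA_jy^j,\qquad B(y)=(1-y)\prod_i(1-b_iy/q)=\sum_jB_jy^j.$$
From $B(q^{m+1})\kappa_{m+1}=A(q^m)\kappa_m$ and $B(1)=0$ we get
$$\sum_{j=0}^r(B_j-A_jz)f(zq^j)=0,\qquad r=\max(\deg A,\deg B)\le p+1.$$
The first and last coefficients are nonzero polynomials. So $\mathbf f=(f(z),\dots,f(zq^{r-1}))^{\mathsf T}$ satisfies a system (3.1).

Suppose that $f$ is not rational. Then the series does not terminate, and $\kappa_m=\kappa_\infty w(q^m)$, where $\kappa_\infty\ne0$ and
$$w(y)=\frac{(qy,b_1y,\dots,b_py)_\infty}{(a_0y,\dots,a_py)_\infty}=\sum_{k\ge0}w_ky^k\qquad\text{near }y=0.$$
For a large fixed $m_1$ it follows that
$$\sum_{m\ge m_1}\kappa_mz^m=\kappa_\infty\sum_{k\ge0}w_k\frac{(zq^k)^{m_1}}{1-zq^k}.$$
This continues $f$ meromorphically to $\mathbb C$. Since $f$ is not rational, infinitely many $w_k$ are nonzero, and (I) holds. Theorem 1 now gives the following.

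**Corollary 1.** *Let $f$ be a nonrational ${}_{p+1}\phi_p$ with base and parameters in $\mathbb K$. There is $c>0$ such that, for every $\alpha\in\mathbb K$ with $0<|\alpha|<1$ and every $s\ge1$, the numbers*
$$1,\qquad f^{(k)}(\alpha q^j)\quad(0\le k<s,\ 0\le j\le p)$$
*span a space of dimension at least $cs^{2/3}$ over $\mathbb K$. The same bound holds for $1$ and the values $f(\alpha_iq^j)$, $0\le j\le p$, at any $s$ such points $\alpha_i$ in distinct orbits.*

No condition is placed on the height of $q$, on the parameters beyond nonrationality, or on the size of the points within the disc.

### 5.2. The $q$-logarithm.

For $x\in\mathbb K$ with $0<|x|<1/|q|$, the generalized $q$-logarithm of [18] is
$$Z_x(z)=\sum_{k\ge1}\frac{x^kzq^k}{1-zq^k}.$$
It satisfies
$$xZ_x(qz)=Z_x(z)-\frac{xzq}{1-zq},$$
so Theorem 1 applies to $\mathbf f=(1,Z_x)^{\mathsf T}$ in case (I). Taking $x=1$ and $q=1/\beta$, we obtain the following.

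**Corollary 2.** *Let $\beta\in\mathbb K$ with $|\beta|>1$. Let $\alpha_1,\dots,\alpha_s\in\mathbb K^\times$ be distinct modulo $\beta^{\mathbb Z}$, and suppose none is a positive power of $\beta$. Then $1$ and the $s$ numbers $\sum_{k\ge1}1/(\beta^k-\alpha_i)$ span a space of dimension at least $c(\beta,\mathbb K)\,s^{2/3}$ over $\mathbb K$.*

For integer $\beta$ and rational $\alpha_i$, each of these numbers is irrational by Borwein's theorem [5].

### 5.3. The odd $q$-zeta values.

The function $f(z)=Z_1(z)+Z_1(1/z)$ has poles at $q^k$ for all $k\ne0$, and
$$f(qz)=f(z)-\frac{qz}{1-qz}-\frac1{1-z}.$$
Thus $(1,f)^{\mathsf T}$ falls under case (II). Near $v=0$ we have
$$f(e^v)=2\sum_{k\text{ even}}\zeta_q(k+1)\frac{v^k}{k!}.$$
So Theorem 1 at the point $1$ gives the exponent $2/3$ for the odd values. The next section supplies a constant.

## 6. An explicit orthogonality relation.

Let $V$ now be the $\mathbb K$-span of $1$ and the $\zeta_q(k)$ with $k$ odd, $3\le k\le s$, and let $\delta=\dim_{\mathbb K}V$. Put $y=s^{1/3}$. We assume that
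$$\delta+1<\frac{y^2}{5\sigma}\tag{6.1}$$
and seek a contradiction. Since $\delta\ge1$ and $\sigma\ge2$, this assumption gives $y^2>20$. Set
$$\nu=\tfrac52\sigma y,\qquad N=\lceil\nu n\rceil,\qquad T=nN.$$

Define $\kappa(m)=q^{|m|}/(1-q^{|m|})$ for $m\ne0$, and $\kappa(0)=0$. Then $\sum_{m\in\mathbb Z}m^k\kappa(m)$ equals $2\zeta_q(k+1)$ for even $k$ and $0$ for odd $k$. The contiguous relations take the form
$$q^{bm}\kappa(m)=\kappa(m)+\tau_b(m).\tag{6.2}$$
Here $\tau_b(0)=0$, $\tau_{-b}(m)=\tau_b(-m)$, and for $b>0$,
$$\tau_b(m)=-\sum_{k=1}^bq^{km}\quad(m>0),\qquad\tau_b(m)=\sum_{k=0}^{b-1}q^{km}\quad(m<0).$$

Let $P_1,\dots,P_n$ be unknown polynomials of degree less than $s$, and put $P_{-b}(m)=P_b(-m)$. With $b$ running over $1\le|b|\le n$, define
$$u(m)=\sum_bP_b(m)q^{bm},$$
$$\Psi(a)=\sum_bq^{-ab}\Big[\sum_{m\in\mathbb Z}P_b(m)\kappa(m+a)+\sum_{|m|\le N}P_b(m)\tau_b(m+a)\Big].$$
The substitution $(b,m)\to(-b,-m)$ shows that both $u$ and $\Psi$ are even. We require
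$$u(a)=0\quad(0\le a\le N),\qquad\Psi(a)=0\quad(1\le a\le N).\tag{6.3}$$

The number $\zeta_q(1)$ enters $\Psi(a)$ with coefficient $2u(-a)$, which vanishes by the first set of conditions. The rest of $\Psi(a)$ lies in $V$. So (6.3) follows from at most $(\delta+1)(N+1)$ equations over $\mathbb K$ in $sn$ unknowns.

The powers of $q$ in these equations are $q^{\pm ab}$ and $q^{km-(b-k)a}$, with $k$ between $0$ and $b$ and $|m|\le N$. All the exponents are at most $nN$ in absolute value, so the coefficients have weight $T$. By (6.1) we have $2(\delta+1)\nu<s$. For large $n$, Siegel's lemma therefore gives a solution for which $u$ is an exponential sum of weight $T$, with $t=1$ and $\alpha_1=1$.

Put $Y_m=q^m+q^{-m}$; these numbers are distinct for $m\ge0$. For $2n\le j<N$, define $\beta_a$ by the partial fraction expansion
$$\frac{Y^{N-1-j}}{\prod_{a=1}^N(Y-Y_a)}=\sum_{a=1}^N\frac{\beta_a}{Y-Y_a},$$
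and set $\beta_{-a}=\beta_a$ and $\beta_0=0$. The left side is $O(Y^{-j-1})$ at infinity, so $\sum_{a\ge1}\beta_aY_a^i=0$ for $0\le i<j$. Since $q^{ka}+q^{-ka}$ is a polynomial of degree $|k|$ in $Y_a$, it follows that
$$\sum_{|a|\le N}\beta_aq^{ka}=0\qquad(|k|\le n).\tag{6.4}$$

Consider the even sequence $v(m)=\sum_{|a|\le N}\beta_a\kappa(m+a)$. By (6.2),
$$q^{bm}v(m)=\sum_{|a|\le N}\beta_aq^{-ab}\big[\kappa(m+a)+\tau_b(m+a)\big].$$
When $|m|>N$, all the numbers $m+a$ have the same sign, and (6.4) removes the terms in $\tau_b$. Multiply by $P_b(m)$ and sum over $b$ and $m$. All sums converge absolutely, and we get
$$\sum_{m\in\mathbb Z}u(m)v(m)=\sum_{|a|\le N}\beta_a\Psi(a)=0.\tag{6.5}$$

For $m>N$ and $1\le a\le N$ we have
$$\kappa(m+a)+\kappa(m-a)=\frac{q^{-m}-q^m}{Y_m-Y_a}-1.$$
Hence $v(m)=w(m)x_m^j$, where
$$x_m=\frac1{Y_m}=\frac{q^m}{1+q^{2m}},\qquad w(m)=\frac{1-q^{2m}}{1+q^{2m}}\prod_{a=1}^N\frac{1+q^{2m}}{(1-q^{m+a})(1-q^{m-a})}.$$
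Since $u$ and $v$ are even and $u(m)=0$ for $|m|\le N$, equation (6.5) becomes the discrete orthogonality relation
$$\sum_{m>N}u(m)\,w(m)\,x_m^j=0,\qquad2n\le j<N.\tag{6.6}$$

Each factor $1\pm q^k$ with $k\ge1$ has modulus between $1-|q|$ and $2$. So $|w(m)|^{\pm1}\le e^{O(n)}$, uniformly in $m>N$. Moreover,
$$x_m-x_{m'}=\frac{(q^m-q^{m'})(1-q^{m+m'})}{(1+q^{2m})(1+q^{2m'})}.$$
Thus for $N<m<m'$ both $|x_m|$ and $|x_m-x_{m'}|$ lie between constant multiples of $|q|^m$.

Set $M=\lceil\frac94\sigma y^2n\rceil$ and $K=N-2n$. Suppose that $N<h<M$ and $u(m)=0$ for $0\le m<h$. By (6.6), the polynomial
$$Q(x)=x^{2n}\prod_{k=1}^{K-1}(x-x_{h+k})$$
satisfies
$$u(h)w(h)Q(x_h)=-\sum_{m\ge h+K}u(m)w(m)Q(x_m).$$
For $m\ge h+K$ we have
$$|Q(x_m)/Q(x_h)|\le|q|^{2n(m-h)+K^2/2}e^{O(n)}.$$
Together with (2.4), this gives for large $n$
$$|u(h)|\le W_h|q|^{nK+K^2/2}e^{O(n)}=W_h|q|^{(\nu^2/2-\nu)n^2}e^{O(n)}.$$

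By Lemma 1, $u(h)=0$ for large $n$ provided that
$$\sigma\nu+\tfrac94\sigma^2y^2<\tfrac12\nu^2-\nu.$$
With $\nu=\frac52\sigma y$, this condition reads $y>\frac{20}7(1+1/\sigma)$. It holds because $\sigma\ge2$ and $y>\sqrt{20}>30/7$.

By induction, $u(m)=0$ for $0\le m<M$. However,
$$M^2\ge\tfrac{81}{16}\sigma^2y^4n^2,\qquad2s\sigma T=5\sigma^2y^4n^2+O(n),$$
which contradicts Lemma 2. So (6.1) is false, and we arrive at the following result.

**Theorem 2.** *Let $q\in\mathbb K$ with $0<|q|<1$, and let $\sigma$ be given by (2.1). For every $s\ge3$, the $\mathbb K$-span of $1$ and the numbers $\zeta_q(k)$, with $k$ odd and $3\le k\le s$, has dimension at least*
$$\frac{s^{2/3}}{5\sigma}-1.$$
*In particular, if $1/q$ is an integer, the dimension over $\mathbb Q$ is at least $s^{2/3}/10-1$.*

*Note 1.* The exponent comes from three requirements. Siegel's lemma needs $\delta N$ to be at most a constant times $sn$. Lemma 2 needs $M$ of order $(snN)^{1/2}$. The induction reaches $M$ of order $N^2/n$. These balance when $N/n$ has order $s^{1/3}$.

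*Note 2.* For small $s$ the bounds of [9], [11] and [12] are better than Theorem 2. Whether the dimension grows linearly in $s$ is not decided here.
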